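\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\0}{{\bf 0}}
\newcommand{\1}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hz}{\hat{z}}
\newcommand{\hw}{\hat{w}}
\newcommand{\dint}{\mathrm{d}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Po}{Po}

\title{\bf Two-point concentration of the maximal degree\\ of Poisson--Delaunay graphs in every dimension}
\author{Claude}
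\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the largest number of facets among the cells of a Poisson--Voronoi tessellation of $\R^d$ whose nuclei lie in a growing window, that is, the maximal degree of the Delaunay graph. For every $d\ge2$ we show that it is concentrated on two consecutive integers with probability tending to one. This was known only for $d=2$. The result follows from a Poisson approximation for the number of cells with at least $k$ facets. We also show that almost sure concentration requires exactly $\lfloor (d+3)/2\rfloor$ consecutive integers. The same results hold for $\beta$-Voronoi tessellations and for Laguerre tessellations with bounded weights, where in the plane the bounded weights are assumed to have a bounded density.
\end{abstract}

\section{Introduction}\label{intro}

The Poisson--Voronoi tessellation and its dual Delaunay graph are standard models of a random cell complex and of a random spatial network \cite{OBS,SW08}. The degree of a vertex of the Delaunay graph is the number of facets of its cell. This paper is about the largest degree $\Delta_\la$ found in a window of volume $\la$.

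Bern, Eppstein and Yao \cite{BEY} showed that $\E\Delta_\la$ has order $\log\la/\log\log\la$. Maxima of independent integer variables with very light tails concentrate on two consecutive values \cite{And}, and so does the maximal degree of a sparse random geometric graph \cite{Mul}. Bonnet and Chenavier \cite{BC} proved that $\Delta_\la$ has this property when $d=2$. For $d\ge3$ they found the leading constant and proved concentration on a number of consecutive integers which grows with $d$. Bonnet and Gordon \cite{BG} obtained corresponding results for $\beta$-Delaunay graphs, again with two values only in the plane. Whether two values suffice for $d\ge3$ has remained open. The obstacle is that vertices of large degree might occur in large clusters and share their neighbours. Planarity limits such sharing, but for $d\ge3$ a Delaunay graph may contain arbitrarily large complete bipartite subgraphs.

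We work with the following weighted tessellations. Let $d\ge2$, let $\nu$ be a measure on $[0,\infty)$, and let $\eta$ be a Poisson process on $\R^d\times[0,\infty)$ whose intensity measure $\hat\nu$ is the product of Lebesgue measure and $\nu$. A point $\hx=(x,m_x)$ of $\eta$ is called a generator, with location $x$ and mark $m_x$. Its power at $v\in\R^d$ is $\rho(v,\hx):=\|v-x\|^2+m_x$, and its cell in a configuration $\Pm$ is the closed convex set
$$
K(\hx,\Pm):=\{v\in\R^d:\ \rho(v,\hx)\le\rho(v,\hz)\ \text{for all}\ \hz\in\Pm\}.
$$
Throughout, $\nu$ is one of the following measures.
\begin{enumerate}[(i)]
\item Voronoi model: $\nu=\delta_0$.
\item $\beta$-Voronoi model \cite{GKT}: $\nu(\dint m)$ is a positive multiple of $m^\beta\,\dint m$, where $\beta>-1$.
\item Laguerre model with bounded weights \cite{FPY,LZ}: $\nu$ is finite and $0\in\supp\nu\subseteq[0,\mu^2]$ for some $\mu>0$. If $d=2$ we also assume that $\nu$ has a bounded density.
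\end{enumerate}
The condition $0\in\supp\nu$ is a normalization, since adding a constant to all marks leaves the cells unchanged.

Our aims are (a) to show that cells with many facets do not cluster, and (b) to deduce the exact number of values on which $\Delta_\la$ concentrates, both in probability and almost surely. Our proof resembles the scheme by which Flimmel, Pawlas and Yukich \cite{FPY} obtained Gaussian limits for minus-sampling estimators. They confine each weighted cell by a radius of stabilization, pass to a truncated statistic which retains only well-behaved cells, and bound the discarded part by the Mecke formula. In our problem the discarded part has to be small compared with the probability of having $k$ facets, which is itself superexponentially small. The main new step is to find a truncation which meets this requirement and under which two retained cells can never be close to each other.

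\section{Main results}\label{main}

Let $\hx$ and $\hz$ be distinct generators of $\Pm$. A point $v\in K(\hx,\Pm)$ with $\rho(v,\hx)=\rho(v,\hz)$ is a {\em contact point} of $\hx$ and $\hz$. If there is such a point, then $\hz$ is a {\em neighbour} of $\hx$. We write $\deg(\hx,\Pm)$ for the number of neighbours. Almost surely the tessellation generated by $\eta$ is normal \cite{GKT,LZ,SW08}, so $\deg(\hx,\eta)$ is the number of facets of $K(\hx,\eta)$ and also the degree of $\hx$ in the dual graph. If $\hx\notin\Pm$, all notions refer to $\Pm\cup\{\hx\}$.

Put $\0_m:=(\0,m)$, $W_\la:=[-\la^{1/d}/2,\la^{1/d}/2]^d$ and
$$
\ga:=\frac{2}{d-1},\qquad q_k:=\int\PP(\deg(\0_m,\eta)\ge k)\,\nu(\dint m),\quad k\ge1 .
$$
In the Voronoi model, $q_k$ is the probability that the typical cell has at least $k$ facets. For a bounded Borel set $A\subseteq\R^d$, let $N_k(A)$ be the number of $\hx\in\eta$ with $x\in A$ and $\deg(\hx,\eta)\ge k$. The Mecke formula \cite[Chapter 4]{LP} gives $\E N_k(A)=q_k\Vol(A)$. The maximal degree is
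$$
\Delta_\la:=\max\{\deg(\hx,\eta):\ \hx\in\eta,\ x\in W_\la\},\qquad\max\emptyset:=0 .
$$
We write $d_{TV}$ for total variation distance, $\Po(t)$ for a Poisson variable with mean $t$, and $B_r(x)$ for the closed ball with centre $x$ and radius $r$. Constants $c,C\in(0,\infty)$ depend only on $d$ and $\nu$ unless a subscript indicates otherwise, and they may differ between occurrences.

\begin{thm}\label{thmPoi}
\begin{enumerate}[(i)]
\item For all $k\ge1$ and all bounded Borel sets $A\subseteq\R^d$,
$$
d_{TV}\big(N_k(A),\Po(q_k\Vol(A))\big)\le Ce^{-ck}\,q_k\Vol(A).
$$
\item For all $k\ge1$ and $\la>0$,
\begin{equation}\label{void}
\big|\PP(\Delta_\la<k)-e^{-\la q_k}\big|\le Ce^{-ck}.
\end{equation}
Moreover, for $\la\ge3$,
\begin{equation}\label{voidunif}
\sup_{k\ge1}\big|\PP(\Delta_\la<k)-e^{-\la q_k}\big|\le C\exp\Big(-c\,\frac{\log\la}{\log\log\la}\Big).
\end{equation}
\end{enumerate}
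\end{thm}

Define the deterministic integers
$$
I_\la:=\max\{k\ge1:\ \la q_k\ge2\log k\},\qquad J:=\Big\lfloor\frac{d+1}{2}\Big\rfloor .
$$

\begin{thm}\label{thmMax}
\begin{enumerate}[(i)]
\item As $\la\to\infty$ we have $I_\la\sim\frac{d-1}{2}\,\frac{\log\la}{\log\log\la}$ and
$$
\PP\big(\Delta_\la\in\{I_\la,I_\la+1\}\big)=1-O\big(I_\la^{-\ga}\log I_\la\big)\longrightarrow1 .
$$
There is no deterministic function $a_\la$ with $\PP(\Delta_\la=a_\la)\to1$.
\item Almost surely, $I_\la\le\Delta_\la\le I_\la+J$ for all sufficiently large $\la$. Conversely, if $a_\la$ is a deterministic integer-valued function such that almost surely $\Delta_\la\ge a_\la$ for all sufficiently large $\la$, then $\limsup_{\la\to\infty}(\Delta_\la-a_\la)\ge J$ almost surely.
\end{enumerate}
\end{thm}

\noindent{\em Remarks.} (i) Two values are thus necessary and sufficient in probability, whatever the dimension. The corresponding almost sure number is $J+1=\lfloor(d+3)/2\rfloor$, which equals two only in the plane.

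\noindent(ii) In the Voronoi model, \eqref{voidunif} says that $\Delta_\la$ has asymptotically the law of the maximum of $\lfloor\la\rfloor$ independent copies of the typical degree. To our knowledge, Theorem \ref{thmPoi} and Theorem \ref{thmMax}(ii) are new even for $d=2$.

\noindent(iii) The density assumption in the planar Laguerre model is used only in Lemma \ref{Loffset}. We do not treat Johnson--Mehl tessellations, whose cells are not intersections of half-spaces.

\vskip.3cm
\noindent{\bf Applications.} An observer who sees only the part of the tessellation inside $W_\la$ can count facets only for cells contained in $W_\la$. Let $\Delta_\la^-$ be the largest number of facets of such a cell. With $A\ominus B:=\{x:B+x\subseteq A\}$, the minus-sampling estimator of $q_k$ in the sense of \cite{FPY} is
$$
H_{\la,k}:=\sum_{\hx\in\eta}\frac{\1\{\deg(\hx,\eta)\ge k,\ K(\hx,\eta)\subseteq W_\la\}}{\Vol(W_\la\ominus K(\hx,\eta))}.
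$$
The first application describes these statistics at the upper end of the observed range.

\begin{thm}\label{thmApp1}
(i) We have $\PP(\Delta^-_\la=\Delta_\la)\to1$ as $\la\to\infty$.

\noindent(ii) If $\la\to\infty$ and $k\to\infty$ in such a way that $\la q_k\to t\in(0,\infty)$, then $\la H_{\la,k}$ converges in distribution to $\Po(t)$.
\end{thm}

The second application shows that a single value suffices for most window sizes.

\begin{thm}\label{thmApp2}
There is a Borel set $T\subseteq(0,\infty)$ with $\int_{T\cap[1,\la]}s^{-1}\,\dint s=o(\log\la)$ such that $\PP(\Delta_\la=I_\la)\to1$ as $\la\to\infty$ outside $T$.
\end{thm}

\section{Stabilization and geometry of cells}\label{stabsection}

This section contains three ingredients: a radius of stabilization, a packing bound for facets, and a deterministic alternative for two nearby cells. Configurations are locally finite and have distinct locations, as is almost surely true of $\eta$. Put
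$$
\La(R):=R^d\,\nu([0,R^2]),\quad R>0 .
$$
In each of the three models we have, for $R\ge1$ and $\delta\in(0,1]$,
\begin{equation}\label{doubling}
\La(R)\ge cR^d,\qquad 2^d\La(R)\le\La(2R)\le C\La(R),\qquad\La(\delta R)\ge c_\delta\La(R).
\end{equation}
We measure the size of a cell by
$$
D(\hx,\Pm):=\sup\{\rho(v,\hx)^{1/2}:\ v\in K(\hx,\Pm)\},\qquad\sup\emptyset:=0 .
$$
If the cell is non-empty and $D(\hx,\Pm)\le R$, then
\begin{equation}\label{small}
m_x\le R^2,\quad K(\hx,\Pm)\subseteq B_R(x),\quad\text{and all neighbours of $\hx$ lie in } B_{2R}(x)\times[0,R^2].
\end{equation}
The next result is the counterpart of Propositions 3.1 and 3.2 of \cite{FPY}. We use finitely many empty boxes in place of the cones used there, which accommodates unbounded marks.

\begin{prop}\label{propStab}
Let $R\ge1$.
\begin{enumerate}[(i)]
\item We have $\int\PP(D(\0_m,\eta)\ge R)\,\nu(\dint m)\le Ce^{-c\La(R)}$. In particular $q_1<\infty$.
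\item Let $\Pm'$ be the restriction of $\Pm$ to $B_{3R}(x)\times[0,\infty)$. The cell of $\hx$ is non-empty and of size at most $R$ in $\Pm$ if and only if this is so in $\Pm'$. In that case the cell, the neighbours and the contact points of $\hx$ are the same in $\Pm$ and $\Pm'$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Write $U(v,s):=\{\hz:\rho(v,\hz)<s^2\}$. If $D(\0_m,\eta)\ge R$, there is $v\in K(\0_m,\eta)$ with $s^2:=\rho(v,\0_m)\ge R^2$, and $U(v,s)$ contains no point of $\eta$. The point $v':=vR/s$ lies in $B_R(\0)$ and $\|v-v'\|\le s-R$. Fix an $R/2$-net of $B_R(\0)$ with at most $C$ elements, and let $v''$ be an element within $R/2$ of $v'$. The triangle inequality in $\R^{d+1}$, applied to the points $(z,\sqrt{m_z})$, gives
$$
B_{R/4}(v'')\times[0,R^2/16]\subseteq U(v'',R/2)\subseteq U(v',R)\subseteq U(v,s).
$$
By \eqref{doubling}, it follows that $\PP(D(\0_m,\eta)\ge R)\le Ce^{-c\La(R)}$ for every $m$. If $m>4^iR^2$, a non-empty cell of $\0_m$ has size at least $2^iR$. Hence the integral is at most
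$$
C\sum_{i\ge0}\nu([0,4^{i+1}R^2])\,e^{-c\La(2^iR)}\le C\sum_{i\ge0}\La(2^iR)\,e^{-c\La(2^iR)},
$$
and \eqref{doubling} gives the stated bound. Also $q_1\le\nu([0,1])+\int\PP(D(\0_m,\eta)\ge1)\,\nu(\dint m)<\infty$.

(ii) On the open set $O:=\{v:\rho(v,\hx)<9R^2/4\}$, each generator in $\Pm\setminus\Pm'$ has power greater than $9R^2/4$. So these generators have no contact point with $\hx$ in $O$, and the two cells have the same intersection with $O$. The set $F:=\{v:\rho(v,\hx)\le R^2\}$ is a compact subset of $O$. By connectedness, a convex set whose intersection with $O$ is a non-empty subset of $F$ is contained in $F$. All the assertions follow.
\end{proof}

Call pairs $(v_i,u_i)\in\R^d\times\mathbb{S}^{d-1}$, $1\le i\le n$, {\em $t$-separated} if $\langle v_i-v_j,u_i\rangle\ge t$ whenever $i\ne j$. Part (i) below is the classical argument of Dudley \cite{Dud} and of Bronshtein and Ivanov \cite{BI}. Part (ii) gains a small factor near a hyperplane. Related gains in the approximation of thin convex bodies appear in \cite{AM,BCR}.

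\begin{prop}\label{propPack}
There is $C_1=C_1(d)$ with the following property. Let $t\in(0,2]$ and let $(v_i,u_i)$, $1\le i\le n$, be $t$-separated with $v_i\in B_1(\0)$.
\begin{enumerate}[(i)]
\item We have $n\le C_1t^{-1/\ga}$.
\item If all $v_i$ are within distance $\omega\in(0,1]$ of one hyperplane, then $n\le C_1(\omega^{1/8}+\sqrt t)\,t^{-1/\ga}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For later use we allow $v_i\in B_2(\0)$ and any $t>0$. The points $w_i:=v_i+u_i\in B_3(\0)$ satisfy, for $i\ne j$,
$$
\langle w_i-w_j,u_i\rangle\ge0,\qquad\|w_i-w_j\|^2\ge4\langle v_i-v_j,u_i-u_j\rangle\ge8t .
$$
Assign each index $i$ to a class $(l,\sigma)\in\{1,\dots,d\}\times\{-1,1\}$ such that $\sigma\langle u_i,e_l\rangle\ge1/\sqrt d$, where $e_1,\dots,e_d$ is the standard basis. Let $\pi_l$ be the projection which deletes the $l$th coordinate. Take $i\ne j$ in the class $(l,\sigma)$ and put $w:=w_i-w_j$. Exchanging $i$ and $j$ if necessary, we have $\sigma\langle w,e_l\rangle\le0$, and so
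$$
0\le\langle w,u_i\rangle\le-|\langle w,e_l\rangle|/\sqrt d+\|\pi_lw\| .
$$
Thus within this class
\begin{equation}\label{proj}
\|\pi_lw_i-\pi_lw_j\|^2\ge8t/(d+1).
\end{equation}
Comparing volumes in $\R^{d-1}$ gives
\begin{equation}\label{pack}
n\le C(1+t^{-1/2})^{d-1},
\end{equation}
which implies (i).

(ii) Put $\theta:=\omega^{1/4}$. By (i) we may assume $\theta<1/\sqrt d$. After a rotation and a translation along the normal, the hyperplane is $e_d^\perp$, with $\|\pi_dv_i\|\le1$ and $|\langle v_i,e_d\rangle|\le\theta^4$. Let $G$ be the linear map which multiplies the last coordinate by $\theta^{-2}$, and put
$$
\tilde v_i:=Gv_i\in B_2(\0),\qquad b_i:=\|G^{-1}u_i\|\le1,\qquad\tilde u_i:=G^{-1}u_i/b_i .
$$
Then $\langle\tilde v_i-\tilde v_j,\tilde u_i\rangle\ge t/b_i$ for $i\ne j$.

The pairs $(\tilde v_i,\tilde u_i)$ with $b_i\le\theta$ are $(t/\theta)$-separated. By \eqref{pack} there are at most $C(1+\sqrt{\theta/t})^{d-1}\le C(\sqrt t+\sqrt\theta)\,t^{-1/\ga}$ of them.

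The pairs with $b_i>\theta$ are $t$-separated and satisfy $|\langle\tilde u_i,e_d\rangle|\le\theta<1/\sqrt d$. They therefore belong to classes with $l\ne d$, and the last coordinate of $\tilde v_i+\tilde u_i$ lies in $[-2\theta,2\theta]$. By \eqref{proj} there are at most
$$
C(1+\theta t^{-1/2})(1+t^{-1/2})^{d-2}\le C(\sqrt t+\theta)\,t^{-1/\ga}
$$
of them. Adding the two bounds proves (ii).
\end{proof}

We next describe the two kinds of cells which will be discarded along with the large ones.

\begin{defn}\label{defDeg}
A generator $\hx$ is $(\eps,R)$-degenerate if there is a hyperplane $H$ such that every neighbour $\hz$ with $\|z-x\|>\eps R$ has a contact point with $\hx$ within distance $\eps R$ of $H$.
\end{defn}

\begin{defn}\label{defGap}
A generator $\hx$ has a $(\delta,R)$-gap in $\Pm$ if there is $p\in B_{8R}(x)$ such that the box $Q:=B_{\delta R}(p)\times[0,\delta^2R^2]$ contains no point of $\Pm$ and
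\begin{equation}\label{harmless}
\rho(v,\hw)>\rho(v,\hx)\quad\text{for all }\hw\in Q\text{ and }v\in K(\hx,\Pm).
\end{equation}
\end{defn}

A gap is thus an empty box which could be filled without changing the cell of $\hx$.

\begin{prop}\label{propAlt}
Let $\eps\in(0,1]$ and $\delta:=\eps^3/800$. Let $\hx\ne\hy$ be generators of $\Pm$ whose cells are non-empty and of size at most $R$. Assume $\|x-y\|\le6R$ and $m_x\le m_y$. Then $\hy$ is $(\eps,R)$-degenerate or $\hx$ has a $(\delta,R)$-gap.
\end{prop}

\begin{proof}
Translating, and dividing locations by $R$ and marks by $R^2$, we may take $x=\0$ and $R=1$. Assume that $\hy$ is not degenerate, and consider the hyperplane $H:=\{v:\rho(v,\hx)=\rho(v,\hy)\}$. There is a neighbour $\hz$ of $\hy$ with $\eps<\|z-y\|\le2$ and a contact point $v$ of $\hy$ and $\hz$ with $\dist(v,H)>\eps$. Put $\alpha:=\|y\|/12\in(0,1/2]$. Since $v\in K(\hy,\Pm)$,
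\begin{equation}\label{excess}
b:=\rho(v,\hx)-\rho(v,\hy)=2\|y\|\dist(v,H)>24\alpha\eps .
\end{equation}

For $s\ge1$ consider the function
$$
f_s:=(1-s)\rho(\cdot,\hx)+s(1-\alpha)\rho(\cdot,\hy)+s\alpha\,\rho(\cdot,\hz).
$$
The coefficients add up to one and the last two are positive. Hence
\begin{equation}\label{fs}
f_s\ge\rho(\cdot,\hx)\ \text{ on }K(\hx,\Pm),\qquad f_s(v)=\rho(v,\hy)-(s-1)b .
\end{equation}
Put $p_0:=(1-\alpha)y+\alpha z$, so that $\|p_0\|\le\|y\|+2\alpha=14\alpha$. Expanding the squares gives $f_s=\|\cdot-sp_0\|^2+h(s)$, where
\begin{align*}
h(s)&=(1-s)m_x+s(1-\alpha)m_y+s\alpha m_z+s\big(\alpha(1-\alpha)\|y-z\|^2-(s-1)\|p_0\|^2\big)\\
&\ge(1-s\alpha)m_y+s\big(\alpha\eps^2/2-196(s-1)\alpha^2\big).
\end{align*}
Here we used $m_x\le m_y$ and $m_z\ge0$. For $s_1:=1+\eps^2/(400\alpha)$ we have $s_1\alpha\le1$, and so $h(s_1)\ge0$. On the other hand $h(s)\le f_s(v)\to-\infty$ as $s\to\infty$. Put $\tau:=\eps^3/40$. By continuity there is $s\ge s_1$ with $h(s)=-\tau$, and \eqref{excess} gives $(s-1)b\ge2\tau$. By \eqref{fs}, the point $p:=sp_0$ satisfies
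$$
\|v'-p\|^2\ge\rho(v',\hx)+\tau\quad\text{for all }v'\in K(\hx,\Pm),\qquad\|v-p\|^2\le\rho(v,\hy)-\tau .
$$
In particular $\|v-p\|\le1$ and $\|p\|\le\|p-v\|+\|v-y\|+\|y\|\le8$.

Let $\hw\in Q:=B_\delta(p)\times[0,\delta^2]$ and note that $\tau=20\delta$. For $v'\in K(\hx,\Pm)$ we have $\|v'-p\|\le9$, so $\rho(v',\hw)\ge\|v'-p\|^2-18\delta>\rho(v',\hx)$. This is \eqref{harmless}. Also $\rho(v,\hw)\le\|v-p\|^2+4\delta<\rho(v,\hy)$. Since $v\in K(\hy,\Pm)$, this shows that $\hw\notin\Pm$. Thus $\hx$ has a gap.
\end{proof}

\section{Proofs of the main results}

\noindent{\bf Preliminary lemmas.} Fix $m\in\supp\nu$. Write a generator in polar form as $\hz=(su,g)$ with $s>0$ and $u=u(\hz)\in\mathbb{S}^{d-1}$, and put
$$
r(\hz):=r(s,g):=\frac{s^2+g-m}{2s}.
$$
Then $\rho(v,\0_m)\le\rho(v,\hz)$ if and only if $\langle v,u(\hz)\rangle\le r(\hz)$, and the same holds with equalities. We first bound the measure of the generators for which $r$ falls in a given interval.

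\begin{lem}\label{Loffset}
Let $R\ge1$, $\eps\in(0,2]$ and $t>0$. For every interval $I$ of length $tR$,
$$
\int_{[0,R^2]}\int_0^{\eps R}\1\{r(s,g)\in I\}\,s^{d-1}\,\dint s\,\nu(\dint g)\le C\La(R)\Big(\eps t+\frac{t+\La(R)^{-\ga}}{R}\Big).
$$
\end{lem}

\begin{proof}
In the Voronoi model $r=s/2$, and the integral is at most $2tR(\eps R)^{d-1}\le C\eps t\La(R)$.

In the $\beta$-Voronoi model, $\La(R)$ is a multiple of $R^{d+2\beta+2}$. For fixed $s$ substitute $g=m+2sr-s^2$. The integral becomes a constant times
$$
\int_I\int_0^{\eps R}s^d\,g^\beta\,\1\{0<g\le R^2\}\,\dint s\,\dint r .
$$
If $\beta\ge0$, the inner integral is at most $R^{2\beta}(\eps R)^{d+1}$. If $\beta<0$, write $g=(s_+-s)(s-s_-)$ with $s_\pm:=r\pm\sqrt{r^2+m}$. Since $s_-\le0$, the condition $g>0$ implies $s<s_+$ and $g\ge s(s_+-s)$. The inner integral is then at most
$$
(\eps R)^{d+\beta}\int_0^{\min(\eps R,s_+)}(s_+-s)^\beta\,\dint s\le C(\eps R)^{d+2\beta+1}.
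$$
As $d+2\beta+1>1$, both cases give the bound $C\eps t\La(R)$.

In the Laguerre model put $\kappa:=g-m\in[-\mu^2,\mu^2]$, so that $\partial r/\partial s=(1-\kappa/s^2)/2$. This is at least $3/8$ for $s\ge2\mu$, so that range contributes at most $CtR(\eps R)^{d-1}\le C\eps t\La(R)$. It remains to treat $s<2\mu$.

If $d=2$, then for fixed $s$ the mark $g$ is confined to an interval of length $2stR$. Since $\nu$ has a bounded density, the contribution is at most $CtR\le Ct\La(R)/R$.

Let $d\ge3$ and fix $g$. If $\kappa\le0$, then $\partial r/\partial s\ge1/2$, and the admissible $s$ form a set of length at most $2tR$. If $\kappa>0$, then $r=\sqrt\kappa+\varphi(s)^2$, where $\varphi(s):=(s-\sqrt\kappa)/\sqrt{2s}$ has derivative at least $1/(4\sqrt\mu)$ on $(0,2\mu)$. The admissible values of $\varphi$ form a set of length at most $2\sqrt{tR}$. So the contribution is at most
$$
C(tR+\sqrt{tR})\le C(tR^2+R^{-1}).
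$$
This suffices, because $\La(R)\ge cR^3$ and $\ga\le1$.
\end{proof}

The next lemma rests on deleting a facet which cuts off very little. This idea is due to Bonnet, Calka and Reitzner \cite{BCR}. We need a version which counts only selected facets and uses no scale invariance. For a Borel set $S\subseteq\R^d\times[0,\infty)$ and a compact set $L\subseteq\R^d$, let $M_{S,L}$ be the number of $\hz\in\eta\cap S$ having a contact point with $\0_m$ in $L$.

\begin{lem}\label{Ldelete}
Let $R\ge1$, $\eps\in(0,2]$, $S\subseteq B_{\eps R}(\0)\times[0,R^2]$ and $L\subseteq B_R(\0)$. Let $E$ be an event which is preserved when a point of $\eta\cap S$ is deleted. For all integers $1\le j\le\La(R)$,
\begin{equation}\label{rec}
\PP(M_{S,L}\ge j,\,E)\le C(\eps+R^{-1})\,\La(R)\,j^{-1-\ga}\,\PP(M_{S,L}\ge j-1,\,E).
\end{equation}
If $L$ lies within distance $\omega R$ of a hyperplane, $\omega\in(0,1]$, and if $j$ exceeds a threshold $j_0(\omega,d)$, then $\eps$ may be replaced by $\omega^{\ga/8}$ in \eqref{rec}.
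\end{lem}

\begin{proof}
For a configuration $\Pm$ whose cell $K(\0_m,\Pm)$ meets $L$, put
$$
\psi(u,\Pm):=\max\{\langle v,u\rangle:\ v\in K(\0_m,\Pm)\cap L\}.
$$
The {\em depth} of a generator $\hz$ counted by $M_{S,L}$ is $\psi(u(\hz),\eta\setminus\{\hz\})-r(\hz)$. It lies in $[0,2R]$, because $\hz$ has a contact point in $L$.

Let $\hz_1,\dots,\hz_n$ be the counted generators of depth greater than $tR$. Put $u_i:=u(\hz_i)$ and let $v_i$ attain the maximum $\psi(u_i,\eta\setminus\{\hz_i\})$. Then $\langle v_i,u_i\rangle>r(\hz_i)+tR$, whereas $\langle v_l,u_i\rangle\le r(\hz_i)$ for $l\ne i$. So the pairs $(v_i/R,u_i)$ are $t$-separated. Choose $t:=(2C_1/j)^\ga$. If $t>2$ then $n=0$, and otherwise $n\le j/2$ by Proposition \ref{propPack}(i).

On $\{M_{S,L}\ge j\}\cap E$ there are therefore at least $j/2$ counted generators of depth at most $tR$. Deleting one of them preserves $E$. It also preserves the contact points of all the others, since the cell can only grow. The Mecke formula gives
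\begin{align*}
\frac j2\,\PP(M_{S,L}\ge j,\,E)\le\E\Big[&\1\{M_{S,L}\ge j-1,\ E,\ K(\0_m,\eta)\cap L\ne\emptyset\}\\
&\times\hat\nu\big(\{\hz\in S:\ 0\le\psi(u(\hz),\eta)-r(\hz)\le tR\}\big)\Big].
\end{align*}
Apply Lemma \ref{Loffset} for each direction $u$. Since $\La(R)^{-\ga}\le j^{-\ga}$, the measure in the last line is at most $C(\eps+R^{-1})\La(R)j^{-\ga}$. This proves \eqref{rec}.

For the last assertion take $t:=(4C_1\omega^{1/8}/j)^\ga$, with $j$ so large that $\sqrt t\le\omega^{1/8}$. Then $n\le j/2$ by Proposition \ref{propPack}(ii), and Lemma \ref{Loffset} bounds the measure by $C(\omega^{\ga/8}+R^{-1})\La(R)j^{-\ga}$.
\end{proof}

For an event concerning the generator $\0_m$ in $\eta$ we now write $\PP^0(\cdot):=\int\PP(\cdot)\,\nu(\dint m)$ and omit the arguments $(\0_m,\eta)$. Thus $q_k=\PP^0(\deg\ge k)$. Given $a\ge1$, let $R_k$ be the smallest of the numbers $1,2,4,\dots$ with $\La(R_k)\ge ak$. By \eqref{doubling},
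\begin{equation}\label{Rk}
ak\le\La(R_k)\le Cak,\qquad R_k^d\le Cak,\qquad R_k\to\infty .
\end{equation}
Bounds of the type (i) and (iii) below are known for the Voronoi and $\beta$-Voronoi models \cite{BCR,BC,BG}. We give a proof which covers all three models.

\begin{lem}\label{Ltail}
There are constants $c_1>0$ and $a\ge1$ such that for all $k\ge1$:
\begin{enumerate}[(i)]
\item $c_1^k\,k^{-\ga k}\le q_k\le C^kk^{-\ga k}$;
\item $\PP^0(\deg\ge k,\,D>R_k)\le e^{-k}q_k$;
\item $q_{k+1}\le Ck^{-\ga}q_k$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with the lower bound in (i). Take $R\ge1$ with $k\le\La(R)\le Ck$ and let $m\in[0,1]$. For $\theta:=ck^{-1/(d-1)}\le1/2$ with $c$ small, there are $k$ unit vectors $n_1,\dots,n_k$ at mutual distances at least $4\theta$. Let $S_i$ consist of the points $(su,g)$ with
$$
\|u-n_i\|\le\theta,\qquad g\le R^2,\qquad s=r+\sqrt{r^2+m-g}\ \text{ for some }r\in[R,R(1+\theta^2)].
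$$
For such points $r(s,g)=r$, $R\le s\le5R$ and $\partial s/\partial r\ge1$. So the $S_i$ are disjoint subsets of $U:=B_{5R}(\0)\times[0,9R^2]$, and $\hat\nu(S_i)\ge c\,\theta^{d+1}\La(R)\ge ck^{-\ga}$. Also $\hat\nu(U)\le Ck$. With probability
$$
e^{-\hat\nu(U)}\prod_{i=1}^k\hat\nu(S_i)\ge c^kk^{-\ga k},
$$
the set $\eta\cap U$ consists of exactly one point $\hz_i$ from each $S_i$. On this event put $v_i:=r(\hz_i)u(\hz_i)$. For $l\ne i$,
$$
\langle v_i,u(\hz_l)\rangle\le R(1+\theta^2)(1-2\theta^2)\le r(\hz_l).
$$
Generators outside $U$ have power greater than $9R^2\ge\rho(v_i,\0_m)$ at $v_i$. Hence $v_i$ is a contact point of $\0_m$ and $\hz_i$, and $\deg\ge k$. Since $\nu([0,1])>0$, the lower bound follows.

To prove (ii), let $R=2^iR_k$ with $i\ge0$, and take $S:=B_{4R}(\0)\times[0,4R^2]$ and $L:=B_{2R}(\0)$. By \eqref{small}, $M_{S,L}=\deg$ when $D\le2R$. The event $E:=\{D>R\}$ is preserved by deletions. Apply \eqref{rec} at scale $2R$ for $j=k,\dots,1$, and then Proposition \ref{propStab}(i). This gives
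$$
\PP^0(\deg\ge k,\,R<D\le2R)\le\frac{(C\La(R))^k}{(k!)^{1+\ga}}\,e^{-c\La(R)}\le C^kk^{-\ga k}e^{-c\La(R)/2},
$$
where we used $\La^k/k!\le(2/c)^ke^{c\La/2}$. Summing over $i$ yields $\PP^0(\deg\ge k,\,D>R_k)\le C^kk^{-\ga k}e^{-cak}$, with constants independent of $a$. By the lower bound in (i), this proves (ii) when $a$ is large enough. We fix such an $a$ from now on.

Finally let $k\ge2$, and apply \eqref{rec} once, with $j=k$, $R=R_k$, $S=B_{2R}(\0)\times[0,R^2]$, $L=B_R(\0)$ and the sure event $E$. By (ii), \eqref{small} and \eqref{Rk},
$$
(1-e^{-k})q_k\le\PP^0(M_{S,L}\ge k)\le Ck^{-\ga}\,\PP^0(M_{S,L}\ge k-1)\le Ck^{-\ga}q_{k-1}.
$$
This is (iii). Iterating it and using $q_1<\infty$ gives the upper bound in (i).
\end{proof}

We can now define the truncated statistic. Given $\eps\in(0,1/2]$, put $\delta:=\eps^3/800$. Call a generator {\em $k$-regular} if it has degree at least $k$, its cell has size at most $R_k$, it is not $(\eps,R_k)$-degenerate, and it has no $(\delta,R_k)$-gap. Let $\hat N_k(A)$ be the number of $k$-regular generators located in $A$. Then $\E\hat N_k(A)=\hat q_k\Vol(A)$, where $\hat q_k:=\PP^0(\text{$k$-regular})$. Propositions \ref{propStab}(ii) and \ref{propAlt} give two properties:
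\begin{enumerate}
\item[(P1)] Whether $\hx$ is $k$-regular depends only on the generators located in $B_{9R_k}(x)$.
\item[(P2)] The locations of two distinct $k$-regular generators are more than $6R_k$ apart.
\end{enumerate}

\begin{lem}\label{Lregular}
There are $\eps\in(0,1/2]$ and $k_0$ such that for all $k\ge k_0$,
$$
0\le q_k-\hat q_k\le e^{-ck}q_k\le q_k/2 .
$$
\end{lem}

\begin{proof}
Write $R:=R_k$. Cells of size greater than $R$ are covered by Lemma \ref{Ltail}(ii).

{\em Degenerate generators.} By discretizing normal vectors and offsets, we find at most $C_\eps$ sets of the form $L=\{v\in B_R(\0):\dist(v,H')\le2\eps R\}$, with $H'$ a hyperplane, such that for every hyperplane $H$ one of them contains $\{v\in B_R(\0):\dist(v,H)\le\eps R\}$. Put
$$
S':=B_{\eps R}(\0)\times[0,R^2],\qquad S'':=(B_{2R}(\0)\setminus B_{\eps R}(\0))\times[0,R^2].
$$
Suppose $\0_m$ is degenerate, with $\deg\ge k$ and $D\le R$. By \eqref{small} we have $m\le R^2$, and for one of the sets $L$ and some $j\in\{0,\dots,k\}$,
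\begin{equation}\label{split}
M_{S',B_R(\0)}\ge j\quad\text{and}\quad M_{S'',L}\ge k-j .
\end{equation}
The second event is preserved when a point of $S'$ is deleted. Let $k$ be so large that $R^{-1}\le\eps$, and note that $\eps\le\eps^{\ga/8}$. Apply Lemma \ref{Ldelete} $j$ times to the first count, with the second event as $E$. Then apply it $k-j$ times to the second count, using the improved bound with $\omega=2\eps$ in all but at most $j_0(2\eps,d)$ of the steps. This bounds the probability of \eqref{split} by
$$
C_\eps\,\big(C\eps^{\ga/8}\La(R)\big)^k\,\big(j!\,(k-j)!\big)^{-1-\ga}.
$$
We have $\sum_j\binom kj^{1+\ga}\le2^{(1+\ga)k}$ and $\nu([0,R^2])\le\La(R)\le Ck$. Summing over $j$ and $L$ and integrating over $m$, we obtain
$$
\PP^0(\deg\ge k,\,D\le R,\,\text{degenerate})\le C_\eps\,k\,(C_2\eps^{\ga/8})^k\,k^{-\ga k},
$$
where $C_2$ does not depend on $\eps$. Fix $\eps$ with $C_2\eps^{\ga/8}\le c_1e^{-2}$. By Lemma \ref{Ltail}(i), the last bound is at most $e^{-k}q_k$ for large $k$.

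{\em Gaps.} Now $\delta$ is fixed. Consider the boxes $Q=B_{\delta R/2}(p)\times[0,\delta^2R^2/4]$, where $p$ runs through a $\delta R/2$-net of $B_{8R}(\0)$ with at most $C$ elements. Each box in Definition \ref{defGap} contains one of them, and $\hat\nu(Q)\ge ck$ by \eqref{doubling} and \eqref{Rk}. Let $E_Q$ be the event that $\deg(\0_m,\eta\setminus Q)\ge k$ and that \eqref{harmless} holds for this $Q$, with $\hx=\0_m$ and $\Pm=\eta\setminus Q$. If $\deg\ge k$ and $\0_m$ has a gap, then $E_Q\cap\{\eta\cap Q=\emptyset\}$ occurs for some $Q$.

The event $E_Q$ is independent of $\eta\cap Q$. On $E_Q$, the points of $\eta\cap Q$ do not change the cell of $\0_m$, and so $E_Q\subseteq\{\deg(\0_m,\eta)\ge k\}$. Therefore
$$
\PP^0(\deg\ge k,\,\text{gap})\le\sum_Qe^{-\hat\nu(Q)}\,\PP^0(E_Q)\le Ce^{-ck}q_k .
$$
Adding the three contributions proves the lemma.
\end{proof}

We keep this $\eps$ and $k_0$. We shall use the following form of \cite[Theorem 1]{AGG}. Let $X_i$ be finitely many Bernoulli variables whose sum has mean $t>0$. Suppose that for each $i$ there is an index set $\Gamma_i\ni i$ such that $X_i$ is independent of $(X_j)_{j\notin\Gamma_i}$. Then
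\begin{equation}\label{AGG}
d_{TV}\Big(\sum_iX_i,\Po(t)\Big)\le\min(1,t^{-1})\sum_i\Big(\sum_{j\in\Gamma_i}\E X_i\,\E X_j+\sum_{j\in\Gamma_i\setminus\{i\}}\E X_iX_j\Big).
\end{equation}

\begin{lem}\label{LPoi}
For $k\ge k_0$ and every bounded Borel set $A$,
$$
d_{TV}\big(\hat N_k(A),\Po(\hat q_k\Vol(A))\big)\le Ce^{-k}\min(1,q_k\Vol(A)).
$$
\end{lem}

\begin{proof}
We may assume $\Vol(A)>0$. Write $R:=R_k$ and cut $A$ into pieces $A_i$ by a grid of cubes of diameter $R$. By (P2), the $X_i:=\hat N_k(A_i)$ are Bernoulli variables. By (P1) we may take $\Gamma_i:=\{j:\dist(A_i,A_j)\le18R\}$.

Let $i\ne j$. By (P2), $X_iX_j$ is at most the number of pairs of generators $(\hx,\hy)$ with $x\in A_i$, $y\in A_j$ and $\|x-y\|>6R$, both having degree at least $k$ and size at most $R$. By Proposition \ref{propStab}(ii), the conditions on $\hx$ and $\hy$ involve only the generators located in the disjoint balls $B_{3R}(x)$ and $B_{3R}(y)$. The bivariate Mecke formula therefore gives
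$$
\E X_iX_j\le q_k^2\Vol(A_i)\Vol(A_j).
$$
The same bound holds for $\E X_i\,\E X_j$, also when $i=j$. So the sum in \eqref{AGG} is at most $CR^dq_k^2\Vol(A)$. The lemma follows, because $\hat q_k\ge q_k/2$ and $R^dq_k\le Ckq_k\le Ce^{-k}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmPoi}.} For $k<k_0$, both (i) and \eqref{void} hold once $C$ is large enough. For (i) this is because each of the two variables is non-zero with probability at most $q_k\Vol(A)$. So let $k\ge k_0$.

(i) Both $\PP(N_k(A)\ne\hat N_k(A))$ and the distance between $\Po(q_k\Vol(A))$ and $\Po(\hat q_k\Vol(A))$ are at most $(q_k-\hat q_k)\Vol(A)$. The claim follows from Lemmas \ref{Lregular} and \ref{LPoi}.

(ii) We have $\{\Delta_\la<k\}=\{N_k(W_\la)=0\}$. If $\la q_k\le k$, then \eqref{void} follows from (i). If $\la q_k>k$, then $e^{-\la q_k}\le e^{-k}$, and Lemma \ref{LPoi} gives
$$
\PP(\Delta_\la<k)\le\PP(\hat N_k(W_\la)=0)\le e^{-k/2}+Ce^{-k}.
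$$
This proves \eqref{void}. For \eqref{voidunif} we may assume that $\la$ is large. Put $k_1:=\lfloor\log\la/(4\ga\log\log\la)\rfloor$. Lemma \ref{Ltail}(i) gives $\la q_{k_1}\ge\sqrt\la$. For $k\ge k_1$ use \eqref{void}. For $k<k_1$, monotonicity shows that both $\PP(\Delta_\la<k)$ and $e^{-\la q_k}$ are at most $e^{-\sqrt\la}+Ce^{-ck_1}$. \qed

\vskip.3cm
\noindent{\bf Proof of Theorem \ref{thmMax}.} Put
$$
\la_k:=\frac{2\log k}{q_k},\qquad t_k:=\frac1{q_k}.
$$
The sequence $\la_k$ increases strictly to infinity, and $I_\la=k$ exactly when $\la_k\le\la<\la_{k+1}$. By \eqref{void},
\begin{equation}\label{lower}
\PP(\Delta_{\la_k}<k)\le Ck^{-2},\qquad\PP(\Delta_{t_k}<k)\to e^{-1}.
\end{equation}
For fixed $j\ge1$ and all $k\ge2$, Markov's inequality and Lemma \ref{Ltail}(iii) give
\begin{equation}\label{upper}
\PP(\Delta_{\la_{k+1}}>k+j)\le\la_{k+1}\,q_{k+1+j}\le C_j\,k^{-j\ga}\log k .
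\end{equation}

(i) If $I_\la=k$, then $\log\la=\ga k\log k+O(k)$ by Lemma \ref{Ltail}(i), which gives the asymptotics of $I_\la$. Moreover $\Delta_{\la_k}\le\Delta_\la\le\Delta_{\la_{k+1}}$. The concentration estimate follows from \eqref{lower} and \eqref{upper} with $j=1$, since $\ga\le2$. The limit in \eqref{lower} is neither $0$ nor $1$, which excludes concentration on a single value.

(ii) We have $J\ga>1$. So the first bound in \eqref{lower} is summable in $k$, and so is \eqref{upper} with $j=J$. By the Borel--Cantelli lemma, almost surely $k\le\Delta_{\la_k}\le\Delta_{\la_{k+1}}\le k+J$ for all large $k$. This is the first assertion.

Let $a_\la$ be as in the second assertion. Then $\PP(\Delta_{t_k}<a_{t_k})\to0$, and \eqref{lower} forces $a_{t_k}\le k-1$ for all large $k$. Put $j:=J-1$, so that $j\ga\le1$. It suffices to show that almost surely $\Delta_{t_k}\ge k+j$ for infinitely many $k$. Consider
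$$
A_k:=[t_k^{1/d}/4,\,t_k^{1/d}/2]^d\subseteq W_{t_k},\qquad E_k:=\{\hat N_{k+j}(A_k)\ge1\}.
$$
Since $t_{k+1}/t_k\to\infty$ and $R_{k+j}=O(k^{1/d})$, the $9R_{k+j}$-neighbourhoods of the cubes $A_k$ are pairwise disjoint for large $k$. By (P1) the corresponding events $E_k$ are independent. Lemmas \ref{Lregular} and \ref{LPoi} give $\PP(E_k)\ge c\,q_{k+j}/q_k$ for large $k$. By the inequality of arithmetic and geometric means and Lemma \ref{Ltail}(i),
$$
\sum_{k=n+1}^{2n}\frac{q_{k+j}}{q_k}\ge n\Big(\prod_{i=1}^j\frac{q_{2n+i}}{q_{n+i}}\Big)^{1/n}\ge c\,n^{1-j\ga}\ge c .
$$
Hence $\sum_k\PP(E_k)=\infty$, and the second Borel--Cantelli lemma finishes the proof. \qed

\section{Proofs of Theorems \ref{thmApp1} and \ref{thmApp2}}

\noindent{\bf Proof of Theorem \ref{thmApp1}.} Let $Z_{\la,k}$ be the number of generators $\hx$ of degree at least $k$ for which exactly one of the conditions $x\in W_\la$ and $K(\hx,\eta)\subseteq W_\la$ holds. Such a generator has $D(\hx,\eta)\ge\dist(x,\partial W_\la)$. We split according to whether this distance exceeds $\log\la$. For large $\la$, the Mecke formula and Proposition \ref{propStab}(i) give
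$$
\E Z_{\la,k}\le Cq_k\la^{1-1/d}\log\la+C\int_{\{\dist(x,\partial W_\la)>\log\la\}}e^{-c\dist(x,\partial W_\la)^d}\,\dint x .
$$
The integral tends to zero because $d\ge2$. Thus $\PP(Z_{\la,k}=0)\to1$ whenever $\la q_k\le\la^{o(1)}$.

(i) Take $k=I_\la$. By Lemma \ref{Ltail}(i) and the asymptotics of $I_\la$,
$$
\la q_k\le2\log(k+1)\,q_k/q_{k+1}\le C^k=\la^{o(1)}.
$$
So with probability tending to one we have $Z_{\la,k}=0$ and $\Delta_\la\ge k$. On this event $\Delta_\la^-=\Delta_\la$.

(ii) With probability tending to one, $Z_{\la,k}=0$ and, by Proposition \ref{propStab}(i), all generators located in $W_\la$ have cells of size at most $\log\la$. On this event $H_{\la,k}$ has exactly $N_k(W_\la)$ non-zero terms, whose denominators lie between $(\la^{1/d}-2\log\la)^d$ and $\la$. Hence $\la H_{\la,k}=(1+o(1))N_k(W_\la)$, and Theorem \ref{thmPoi}(i) gives the limit. \qed

\vskip.3cm
\noindent{\bf Proof of Theorem \ref{thmApp2}.} Let $T$ be the union over $k\ge3$ of the intervals
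$$
T_k:=\Big[\frac1{q_k\log k},\ \frac{2\log k}{q_k}\Big).
$$
Let $\la$ be large and put $k:=I_\la$, so that $\la q_{k+1}<2\log(k+1)$. If $\la\notin T$, then $\PP(\Delta_\la>k)\le\la q_{k+1}<1/\log(k+1)$. Together with \eqref{lower}, this shows that $\PP(\Delta_\la=I_\la)\to1$ outside $T$.

For every large $\la$, Lemma \ref{Ltail}(iii) gives $\la q_l\log l\le Ck^{-\ga}(\log k)^2<1$ for all $l\ge k+2$. So only the intervals $T_l$ with $l\le k+1$ meet $[1,\la]$, and
$$
\int_{T\cap[1,\la]}\frac{\dint s}{s}\le\sum_{l=3}^{k+1}\log\big(2(\log l)^2\big)=O(k\log\log k).
$$
This is $o(\log\la)$, since $\log\la\sim\ga k\log k$. \qed

\end{document}
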